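\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\PM}{\mathrm{pm}}
\newcommand{\TV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\bW}{\overline{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\title{Deranged Matchings in Sparse Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a uniformly random perfect matching of a $d$-regular graph $G$ on $2n$ vertices, and let $M$ be a fixed perfect matching of $G$. Spiro and Surya proved that $|R\cap M|$ is asymptotically Poisson when $G$ is complete multipartite, and Granet and Joos extended this to robust expanders of linear degree. We show that polylogarithmic degree suffices: if $G$ has a constant spectral gap and $d\ge C\log^3 n$, then $|R\cap M|$ is within total variation distance $O(\log n/d)$ of a Poisson distribution. We also determine three thresholds for these graphs. Every edge lies in $R$ with probability $(1+o(1))/d$ when $d\gg\log n$, the Poisson parameter may be taken to be $n/d$ when $d\gg n^{1/3}$, and $R$ avoids $M$ with probability $(1+o(1))e^{-n/d}$ when $d\gg n^{1/2}$. None of these three conditions can be weakened.
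\end{abstract}

\section{Introduction}

A permutation without fixed points is called a \textit{derangement}, and a classical computation of de Montmort shows that the proportion of permutations of $n$ letters which are derangements tends to $1/e$. Since permutations are the perfect matchings of $K_{n,n}$, the same question can be asked in any $d$-regular graph $G$ on $2n$ vertices. Write $\PM(G)$ for the number of perfect matchings of $G$, and let $M$ be one of them. If the edges of $M$ appeared in a random perfect matching independently with probability $1/d$, then for large $d$ we would expect
\begin{equation}\label{eq:ratio}
\frac{\PM(G-M)}{\PM(G)}\sim e^{-n/d}.
\end{equation}

Johnston, Kayll, and Palmer~\cite{JKP} conjectured \eqref{eq:ratio} for the balanced complete $r$-partite graph $K_{r\times 2n/r}$, in which $n/d=r/(2r-2)$. Spiro and Surya~\cite{SS} proved the conjecture. Their main theorem says more, namely that a uniformly random perfect matching $R$ of this graph satisfies
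\begin{equation}\label{eq:poisson}
\TV\big(|R\cap M|,\Po(n/d)\big)\to0,
\end{equation}
where $\TV$ is total variation distance and $\Po(\lambda)$ is the Poisson distribution with mean $\lambda$.

The strongest extension that we know of is due to Granet and Joos~\cite{GJ}. They proved \eqref{eq:ratio} and \eqref{eq:poisson} for regular robust expanders with $d=\Omega(n)$, and for their bipartite analogues. They also showed that each edge of such a graph lies in $R$ with probability $(1+o(1))/d$, and that a Poisson limit persists when $M$ is replaced by a spanning regular subgraph of degree at most $n^{1/50}$. For sparse expanders, polynomial bounds on edge probabilities and on the ratio of near-perfect to perfect matchings were obtained by Ab\'ert, Csikv\'ari, Frenkel, and Kun~\cite{ACFK} and by Ebrahimnejad, Nagda, and Oveis Gharan~\cite{ENO}.

Here we prove a Poisson limit for sparse graphs. The \textit{nontrivial eigenvalues} of a $d$-regular graph $G$ with adjacency matrix $A_G$ are the eigenvalues of $A_G/d$ that remain after discarding one copy of $1$ and, if $G$ is bipartite, one copy of $-1$. We call $G$ a \textit{$\gamma$-expander} if they all have absolute value at most $1-\gamma$. The graph $K_{r\times 2n/r}$ is a $\frac12$-expander for every $r\ge2$. The robust expanders of \cite{GJ} are $\gamma$-expanders for a constant $\gamma>0$, since it is shown there that a bounded power of $A_G/d$ has all entries $\Omega(1/n)$.

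In the statements below, $\gamma>0$ is fixed, $C$ and $n$ are sufficiently large in terms of $\gamma$, and $R$ is a uniformly random perfect matching of $G$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a $d$-regular $\gamma$-expander on $2n$ vertices with $d\ge C\log^3n$. If $N\sub E(G)$ has maximum degree $\Delta$ and $X=|R\cap N|$, then
\[\TV\big(X,\Po(\E X)\big)=O\left(\frac{\Delta\log n}{d}\right).\]
\end{thm}

Thus $X$ is asymptotically Poisson whenever $\Delta=o(d/\log n)$. Stars show that this can fail when $\Delta=\Theta(d)$. The mean of $X$ is estimated by our second result.

\begin{thm}\label{thm:edge}
Let $G$ be a $d$-regular $\gamma$-expander on $2n$ vertices with $d\ge C\log n$. Then every edge $e$ of $G$ satisfies
\[\Pr(e\in R)=\frac1d\left(1+O\left(\frac{\log(4n/d)}{d}\right)\right).\]
\end{thm}

For $d=\Omega(n)$ these theorems give $\TV(X,\Po(|N|/d))=O(\Delta\log n/n)$. This recovers \eqref{eq:poisson} with the rate $O(\log n/n)$, and it widens the range $\Delta\le n^{1/50}$ of \cite{GJ} to $\Delta=o(n/\log n)$. In sparse graphs the mean of $|R\cap M|$ is large, and \eqref{eq:ratio} and \eqref{eq:poisson} require a finer estimate.

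\begin{thm}\label{thm:deranged}
Let $G$ be a $d$-regular $\gamma$-expander on $2n$ vertices with $d\ge\log^5n$, let $M$ be a perfect matching of $G$, and let $X=|R\cap M|$. Then
\[\E X=\frac nd+O\left(\frac n{d^2}\right)\qquad\text{and}\qquad \frac{\PM(G-M)}{\PM(G)}=\exp\left(-\E X+O\left(\frac{n\log^5n}{d^3}\right)\right).\]
Moreover, \eqref{eq:poisson} holds if $d\gg n^{1/3}$, and \eqref{eq:ratio} holds if $d\gg n^{1/2}$.
\end{thm}

The thresholds $\log n$, $n^{1/3}$, and $n^{1/2}$ are all best possible.

\begin{thm}\label{thm:sharp}
There is a constant $\gamma>0$ such that, for every $A>0$, each of the following holds for some sequence of $d$-regular $\gamma$-expanders on $2n\to\infty$ vertices.
\begin{itemize}
\item[(a)] We have $d\ge A\log n$, and $d\Pr(e\in R)$ is bounded away from $1$ for some edge $e$.
\item[(b)] We have $d\ge An^{1/3}$, and \eqref{eq:poisson} fails for some perfect matching $M$.
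\item[(c)] We have $d\ge An^{1/2}$, and \eqref{eq:ratio} fails for some perfect matching $M$.
\end{itemize}
\end{thm}

The proofs have two further consequences. The first determines $\PM(G)$ up to a factor $1+o(1)$ once $d\gg n^{1/2}\log^{5/2}n$. For dense matrices, determinantal approximations of this kind are due to McCullagh~\cite{McC} in the case of permanents, and they appear in work of Yi~\cite{Yi} in the case of hafnians.

\begin{thm}\label{thm:count}
Let $G$ be a $d$-regular $\gamma$-expander on $2n$ vertices with $d\ge\log^5n$. Put $c_G=\sqrt{2\pi n}$ if $G$ is bipartite and $c_G=\sqrt2$ otherwise. Then
\[\PM(G)=c_G\left(\frac de\right)^n\exp\left(O\left(\frac{n\log^5n}{d^2}\right)\right)\prod_\mu(1+\mu)^{-1/2},\]
where $\mu$ runs over the nontrivial eigenvalues of $G$.
\end{thm}

The second concerns irregular graphs. It extends \cite[Theorem~1.3]{SS}, which treats perfect matchings $N$ in graphs of minimum degree $2n-o(n)$.

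\begin{thm}\label{thm:dirac}
Fix $\delta>0$, let $n$ be large, and let $G$ be a graph on $2n$ vertices with minimum degree at least $(1+\delta)n$. There are positive numbers $r_v$ with $\sum_{v\sim u}r_ur_v=1$ for every vertex $u$, and every $N\sub E(G)$ of maximum degree $\Delta$ satisfies
\[\TV\Big(|R\cap N|,\Po\Big(\sum_{uv\in N}r_ur_v\Big)\Big)=O_\delta\left(\frac{\Delta\log n}{n}\right).\]
\end{thm}

\textbf{Notation}. We assume without loss of generality that $\gamma\le1/2$. Implied constants depend only on $\gamma$ unless we say otherwise, logarithms are natural, and $f\gg g$ means $f/g\to\infty$. For a matrix $B$ we write $\|B\|$ for the spectral norm, $B(x,y)$ for an entry, and $B(x,U)=\sum_{y\in U}B(x,y)$. We will use the standard bound
\begin{equation}\label{eq:twopo}
\TV(\Po(a),\Po(b))\le\min\{|a-b|,|\sqrt a-\sqrt b|\}.
\end{equation}

\section{Proof Sketch}

Like \cite{SS} and \cite{GJ}, we use switchings. The idea of switching along long alternating paths, counted by means of a random walk, is taken from Granet and Joos~\cite{GJ}. Alternating paths in sparse expanders also play a central role in \cite{ACFK,ENO}.

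Fix vertices $u,v$. A perfect matching of $G-u-v$ becomes a perfect matching of $G$ when we switch along an augmenting path from $u$ to $v$. To count such paths, consider the walk which alternates between taking a random edge of $G$ and following the matching. Following the matching only permutes the vertices, so this walk mixes in $O(\log n)$ steps for every matching. Even when conditioned to end at $v$, it is unlikely to meet itself if $d\gg\log n$. Double counting then gives $\PM(G-u-v)\approx\PM(G)/d$.

In \cite{SS,GJ} the Poisson law is obtained by multiplying estimates for $\Pr(X=k)/\Pr(X=k-1)$. For us $\E X$ can be nearly linear in $n$, while a switching has inverse polylogarithmic error, so these errors would overwhelm the product. We use Stein's method instead, which asks us to show that deleting $u$ and $v$ barely changes $\E f(X)$ when $f$ is Lipschitz. A successful switch rarely changes $X$. The difficulty lies with the walks that meet themselves, which are too common to discard. The key observation is that conditioning on one such walk merely deletes $O(\log n)$ more vertices. Its effect is therefore bounded by the very quantity we are estimating, and we obtain a recursion which contracts when $d\ge C\log^3n$.

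For Theorems~\ref{thm:deranged} and~\ref{thm:count} we need the next term of $\PM(G-u-v)/\PM(G)$. We find it by computing how the count of paths changes when two further vertices are deleted (see Proposition~\ref{prop:second}), and then we integrate along a line segment of edge weights.

\section{Proof of Results}

The first subsection contains our estimates on the effect of deleting two vertices, with the proof of Proposition~\ref{prop:second} postponed. The second deduces all of our theorems except Theorem~\ref{thm:sharp}. The last two prove Proposition~\ref{prop:second} and Theorem~\ref{thm:sharp}.

\subsection{Ratio Estimates}

We work with edge weights on a set $V$ of $2n$ vertices, in one of two settings. In the \textit{general setting}, $V$ is a single class of size $m=2n$, all pairs of distinct vertices are \textit{admissible}, and $J$ is the matrix with every entry $1/m$. In the \textit{bipartite setting}, $V$ has two classes of size $m=n$, the admissible pairs are those meeting both classes, and $J$ has entry $1/m$ on admissible pairs and $0$ elsewhere.

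A \textit{$(d,\gamma)$-weighting} is a symmetric matrix $W$, supported on admissible pairs, with entries in $[0,1/d]$ and row sums $1$, such that $\bW:=W-J$ has $\|\bW\|\le1-\gamma$. We always have $d\le m$, and we assume $d\ge1$. If $G$ is a $d$-regular $\gamma$-expander, then $A_G/d$ is a $(d,\gamma)$-weighting.

Fix such a $W$. A \textit{matching} is a set $F$ of disjoint admissible pairs, and its weight is $w(F)=\prod_{xy\in F}W(x,y)$. A set $S\sub V$ is \textit{balanced} if it is the vertex set of a matching. Let $Z(S)$ be the total weight of the perfect matchings of $V\setminus S$. When $Z(S)>0$, let $R_S$ be one of them chosen with probability proportional to its weight. For an admissible pair $uv$ disjoint from $S$, put
\[S+uv=S\cup\{u,v\},\qquad g_S(uv)=\frac{Z(S+uv)}{Z(S)},\]
so that $\Pr(uv\in R_S)=W(u,v)g_S(uv)$. We write $R=R_\emptyset$ and $g=g_\emptyset$. Finally, let
\[\ell=2\lceil50\gamma^{-1}\log n\rceil,\qquad \eta(s)=(\ell+s)\left(\frac1d+\frac\ell n\right),\qquad \kappa_j=\frac1m+\frac{(1-\gamma)^{j-2}}d.\]

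\begin{lemma}\label{lem:mix}
Let $\Pi$ be the adjacency matrix of a perfect matching of $V$, and let $\Gamma=W\Pi_1W\cdots\Pi_{j-1}W$, where $j\ge1$ and each $\Pi_i$ is $\Pi$ or $I$. Every entry of $\Gamma$ is at most $\kappa_j$. If $j\ge\ell/6$, then $\kappa_j\le2/m$, and if in addition every $\Pi_i$ is $\Pi$, then $m\Gamma(x,y)=mJ(x,y)+O(n^{-9})$ for all $x,y$.
\end{lemma}
\begin{proof}
We may assume $j\ge2$. The range of $J$ is the space of vectors that are constant on each class. This space is preserved by $\Pi$ and annihilated by $\bW$. Hence $\bW\Pi_iJ=J\Pi_i\bW=0$, and
\[\Gamma=J\Pi_1J\cdots\Pi_{j-1}J+\bW\Pi_1\bW\cdots\Pi_{j-1}\bW.\]
The first term has entries in $\{0,1/m\}$, and it equals $J$ if every $\Pi_i$ is $\Pi$. Each row of $\bW$ has squared length $\sum_yW(x,y)^2-1/m\le1/d$, so by Cauchy--Schwarz the entries of the second term have absolute value at most $(1-\gamma)^{j-2}/d$. This is at most $n^{-10}$ when $j\ge\ell/6$.
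\end{proof}

We now define the switching. Fix a balanced set $S$, a matching $T$ with vertex set $S$, and an admissible pair $uv$ disjoint from $S$. A \textit{route} is a sequence of vertices $\omega=(y_0,x_0,y_1,x_1,\dots,y_h,x_h)$ in which consecutive terms form admissible pairs. Its \textit{links} are the pairs $e_i=y_ix_i$, its \textit{steps} are the pairs $x_{i-1}y_i$, and its weight is
\[\mathrm{wt}(\omega)=m\prod_{i=1}^hW(x_{i-1},y_i).\]
We use two kinds of routes.
\begin{enumerate}
\item A \textit{forward route} for a perfect matching $P$ of $V\setminus(S+uv)$ has $h=\ell$, $x_0=u$, $y_h=v$, and all of its links in $P\cup T\cup\{uv\}$.
\item A \textit{reverse route} for a perfect matching $Q$ of $V\setminus S$ has $h=\ell-1$, $y_0=u$, $x_h=v$, and all of its links in $Q\cup T$.
\end{enumerate}
Reading a route backwards gives a route of the same kind with $u$ and $v$ exchanged. A \textit{collision} is a pair $i<j$ with $e_i=e_j$, where we do not count the forced equality $e_0=e_h=uv$ in a forward route. A route is \textit{good} if it has no collision and no link in $T$, and it is \textit{bad} otherwise.

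If $\omega$ is a good forward route for $P$, then $x_0y_1x_1\cdots y_\ell$ is an augmenting path. Switching along it gives a perfect matching $Q$ of $V\setminus S$, for which the same path is a good reverse route $\omega'$. The map $(P,\omega)\mapsto(Q,\omega')$ is a bijection between the good pairs of the two kinds, and
\begin{equation}\label{eq:switch}
w(P)\,\mathrm{wt}(\omega)=w(Q)\,\mathrm{wt}(\omega'),
\end{equation}
since both sides are $m$ times the product of the weights of the pairs in $P\cup Q$.

\begin{lemma}\label{lem:routes}
The routes for any given $P$ or $Q$ have total weight $1+O(n^{-9})$. The bad ones have total weight $O(\eta(|S|))$, except that every reverse route is bad when $uv\in Q$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the adjacency matrix of $P\cup T\cup\{uv\}$ or of $Q\cup T$. The vertices $x_0$ and $y_h$ are determined and satisfy $J(x_0,y_h)=1/m$, so the first assertion follows from Lemma~\ref{lem:mix}.

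The links $e_0,e_h$ are never in $T$. For $0<t<h$, the routes with $y_t\in S$ have weight at most $|S|m\kappa_t\kappa_{h-t}$. Next consider a collision $i<j$ and put $t=j-i$. Outside the exceptional case we have $t<h$. Either $y_j=y_i$ or $y_j=x_i$, and we fix one alternative, so that $x_i,y_j,x_j$ are all determined by $y_i$. Summing over the vertices between the two links gives a factor of at most $\kappa_t$. The sum over the remaining vertices is then an entry of a product as in Lemma~\ref{lem:mix} with $h-t$ factors $W$. Thus routes with this collision have weight at most $2m\kappa_t\kappa_{h-t}$. Each $t$ arises from at most $\ell$ pairs $i<j$, so the bad routes have weight at most
\[(|S|+2\ell)\sum_{t=1}^{h-1}m\kappa_t\kappa_{h-t}\le4(|S|+2\ell)\sum_{1\le t\le h/2}\kappa_t=O(\eta(|S|)).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:first}
There is $c=c(\gamma)>0$ such that if $\eta(|S|)\le c$, then $Z(S)>0$ and
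\[g_S(uv)=1+O(\eta(|S|))\in[1/2,2].\]
\end{lemma}
\begin{proof}
Summing \eqref{eq:switch} and applying Lemma~\ref{lem:routes} gives, with $\eta=\eta(|S|)$,
\[(1+O(\eta))Z(S+uv)=(1+O(\eta))\big(Z(S)-W(u,v)Z(S+uv)\big).\]
As $W(u,v)\le\eta$, we get $Z(S)=(1+O(\eta))Z(S+uv)$. By induction on $|S|$, it remains to show that $Z(\emptyset)>0$.

By Edmonds' theorem~\cite{Edm}, $W$ is a convex combination of perfect matchings provided that the total weight leaving each odd set $Y$ is at least $1$. We may assume $|Y|\le n$. This weight is at least $\gamma|Y|/2$ by the spectral gap, and it is also at least $|Y|(1-(|Y|-1)/d)$. The first bound suffices if $|Y|\ge2/\gamma$, and the second suffices if $|Y|\le d$. These cases cover everything because $d\ge\ell/c\ge2/\gamma$.
\end{proof}

We record some consequences, valid when $\eta(|S|+4\ell)\le c$. If $F$ is a matching disjoint from $S$, then conditional on $F\sub R_S$ the matching $R_S\setminus F$ has the law of $R_{S\cup V(F)}$. So if $|F|\le\ell$ and $xy$ is disjoint from $S\cup V(F)$, then
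\begin{equation}\label{eq:spread}
\Pr(xy\in R_S\mid F\sub R_S)\le2W(x,y),
\end{equation}
and the same holds with $S+uv$ in place of $S$.

For a function $Y$ of a matching and a route, let $\br Y^+=\E\sum_\omega\mathrm{wt}(\omega)Y$, where $\omega$ runs over the forward routes for $R_{S+uv}$. Define $\br Y^-$ in the same way from the reverse routes for $R_S$. We identify events with their indicators. By Lemma~\ref{lem:routes}, \eqref{eq:switch}, and $\Pr(uv\in R_S)\le2/d$, we have
\begin{equation}\label{eq:brackets}
\br\bad^\pm=O(\eta(|S|)),\qquad g_S(uv)\br\good^+=\br\good^-.
\end{equation}

The \textit{free walk} of either kind is defined as follows. Sample the random matching, which determines $y_0,x_0$. For $i=1,2,\dots$, choose $y_i$ with probability $W(x_{i-1},y_i)$ and let $x_i$ be its partner under $\Pi$. If $Y\ge0$ depends only on $(y_0,x_0,\dots,y_{\ell/2},x_{\ell/2})$, then summing over the rest of the route with Lemma~\ref{lem:mix} gives
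\begin{equation}\label{eq:free}
\br Y^\pm=(1+O(n^{-9}))\,\E_{\mathrm{free}}Y.
\end{equation}

The next lemma is the main step towards Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lipschitz}
Let $d\ge C\log^3n$, let $N$ be a set of admissible pairs with maximum degree $\Delta\ge1$, and put $X_S=|R_S\cap N|$. For every admissible pair $uv$ and every $1$-Lipschitz function $f$ on the nonnegative integers,
\[|\E f(X_{\{u,v\}})-\E f(X_\emptyset)|=O(\ell\Delta/d).\]
\end{lemma}
\begin{proof}
Let $k=\lceil3\log_2n\rceil$. For $s\le2(k+2)\ell$ we have $\ell\eta(s)=O(\ell^3/d+\ell^4/n)$, which is as small as we wish when $C$ and $n$ are large. In particular, the preceding estimates apply to every set considered below. Let $\rho(s)$ be the supremum of $|\E f(X_{S+uv})-\E f(X_S)|$ over all $1$-Lipschitz $f$, all balanced $S$ with $|S|\le s$, and all admissible $uv$ disjoint from $S$. Clearly $\rho(s)\le n$.

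Fix $s\le2k\ell$ and such $f,S,uv$. Subtracting a constant, we may assume $\E f(X_S)=0$, so that $|f|\le n$ on $\{0,\dots,n\}$. Write $f^+=f(X_{S+uv})$ and $f^-=f(X_S)$. Lemma~\ref{lem:routes} gives
\begin{equation}\label{eq:all}
\br{f^+}^+=\E f(X_{S+uv})+O(n^{-8}),\qquad\br{f^-}^-=O(n^{-8}).
\end{equation}
Let $F_\omega$ be the set of links of $\omega$ outside $T\cup\{uv\}$ if $\omega$ is forward, and outside $T$ if $\omega$ is reverse. Let $\nu(\omega)$ be the number of pairs in $N$ which are steps of $\omega$ or belong to $F_\omega$.

\begin{claim}
We have $\br\nu^\pm=O(\ell\Delta/d)$.
\end{claim}
\begin{proof}
Run the free walk, revealing pairs of the random matching only as they are reached. Given the past, each step lies in $N$ with probability at most $\Delta/d$. By \eqref{eq:spread}, each newly revealed pair lies in $N$ with probability at most $2\Delta/d$. By \eqref{eq:free}, the first half of the route contributes $O(\ell\Delta/d)$. Reading the route backwards gives the same bound for the second half.
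\end{proof}

\begin{claim}
We have $|\br{\bad\cdot f^\pm}^\pm|\le\br\nu^\pm+O(\ell\eta(s)\rho(s+2\ell))$.
\end{claim}
\begin{proof}
Fix a sequence $\omega$ which is a route for the random matching with positive probability. It is a route exactly when the matching contains $F_\omega$, and whether it is bad depends only on $\omega$. Conditional on containing $F_\omega$, the number of pairs that the matching shares with $N$ has the law of $|F_\omega\cap N|+X_{S'}$, where $S'=S\cup\{u,v\}\cup V(F_\omega)$. For either kind of route, $S'$ is obtained from $S$ by adding at most $\ell$ disjoint admissible pairs. The conditional expectation of $f^\pm$ therefore has absolute value at most
\[|F_\omega\cap N|+|\E f(X_{S'})-\E f(X_S)|\le\nu(\omega)+\ell\rho(s+2\ell).\]
Multiply by $\mathrm{wt}(\omega)$ and by the probability of containing $F_\omega$, sum over bad $\omega$, and use \eqref{eq:brackets}.
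\end{proof}

A switch $(P,\omega)\mapsto(Q,\omega')$ changes the number of pairs shared with $N$ by at most $\nu(\omega')$. Hence \eqref{eq:switch} implies
\[\big|g_S(uv)\br{\good\cdot f^+}^+-\br{\good\cdot f^-}^-\big|\le\br\nu^-.\]
Combining this with \eqref{eq:all}, the two claims, and $g_S(uv)\in[1/2,2]$, we find $C_1=C_1(\gamma)$ such that
\[\rho(s)\le C_1\ell\Delta/d+C_1\ell\eta(s)\rho(s+2\ell)\qquad\text{for all }s\le2k\ell.\]
We may assume $C_1\ell\eta(s)\le1/2$ in this range. Iterating $k$ times gives $\rho(0)\le2C_1\ell\Delta/d+2^{-k}n=O(\ell\Delta/d)$.
\end{proof}

Our last estimate refines Lemma~\ref{lem:first}. Define
\[K=\bW(I+\bW)^{-1}=\sum_{j\ge1}(-1)^{j-1}\bW^j,\qquad\eps=\frac{\ell^5}{d^2}.\]
The proof of Lemma~\ref{lem:mix} shows that all entries of $K$ are $O(1/d)$. For dense graphs, a matrix of this form arises in \cite{Yi} from a Gaussian integral.

\begin{prop}\label{prop:second}
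If $d\ge\log^4n$, then there is a vector $a\in\mathbb R^V$ such that every admissible pair $uv$ satisfies
\[g(uv)=1+K(u,v)+a_u+a_v+O(\eps).\]
\end{prop}

The proof is given in Subsection~\ref{sec:second}.

\subsection{Using Ratio Estimates}

Theorems~\ref{thm:main} and~\ref{thm:edge} are the case $W=A_G/d$ of the following.

\begin{prop}\label{prop:weighted}
Let $W$ be a $(d,\gamma)$-weighting.
\begin{itemize}
\item[(i)] If $d\ge C\log^3n$ and $N$ is a set of admissible pairs with maximum degree $\Delta$, then $X=|R\cap N|$ satisfies $\TV(X,\Po(\E X))=O(\Delta\log n/d)$.
\item[(ii)] If $d\ge C\log n$, then $g(uv)=1+O(\log(4n/d)/d)$ for every admissible pair $uv$.
\end{itemize}
\end{prop}
\begin{proof}
(i) We may assume $\lambda:=\E X>0$. Let $B$ be a set of nonnegative integers. By \cite[Lemma~1.1.1]{BHJ}, the Stein equation
\[\lambda f(j+1)-jf(j)=\mathbf 1_B(j)-\Pr(\Po(\lambda)\in B)\qquad(j\ge0)\]
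has a solution with $|f(j+1)-f(j)|\le1/\lambda$ for $j\ge1$. Conditional on $uv\in R$, where $uv\in N$, the variable $X$ has the law of $X_{\{u,v\}}+1$. Therefore
\[\Pr(X\in B)-\Pr(\Po(\lambda)\in B)=\sum_{uv\in N}\Pr(uv\in R)\big(\E f(X+1)-\E f(X_{\{u,v\}}+1)\big).\]
The probabilities on the right sum to $\lambda$, and each difference is $O(\ell\Delta/(\lambda d))$ by Lemma~\ref{lem:lipschitz}.

(ii) For $d\le\sqrt n$ this follows from Lemma~\ref{lem:first}. For $d>\sqrt n$, Proposition~\ref{prop:second} gives $g(uv)=1+a_u+a_v+O(1/d)$. Since $\sum_vW(u,v)g(uv)=1$, the vector $\psi=(I+W)a$ has entries $O(1/d)$. Write $a=a'+a''$ and $\psi=\psi'+\psi''$, where $a',\psi'$ are constant on each class and $a'',\psi''$ have mean zero on each class. Then $a'_u+a'_v=\psi'_u=O(1/d)$ for admissible $uv$, while $a''=\sum_{j\ge0}(-W)^j\psi''$. The rows of $W$ have sum $1$ and length at most $d^{-1/2}$, so for $j\ge1$,
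\[|W^j\psi''|_\infty\le\min\big\{1,\sqrt{2n/d}\,(1-\gamma)^{j-1}\big\}\,|\psi''|_\infty.\]
Summing over $j$ gives $|a''|_\infty=O(\log(4n/d)/d)$.
\end{proof}

In the next two proofs the vector $a$ cancels. Let $D$ be a symmetric matrix supported on admissible pairs, in which every row has sum $0$ and $\ell^1$-norm at most $\beta$. Summing Proposition~\ref{prop:second} over unordered pairs gives
\begin{equation}\label{eq:trace}
\sum_{uv}D(u,v)g(uv)=\tfrac12\tr(DK)+O(n\beta\eps).
\end{equation}
Suppose that $W'=W+D$ is also a $(d,\gamma)$-weighting. Then so is $W_t=W+tD$ for $0\le t\le1$, and the left side of \eqref{eq:trace} for $W_t$ is the derivative of $\log Z_{W_t}(\emptyset)$. Since $K=I-(I+\bW)^{-1}$ and $\tr D=0$, the trace on the right is the derivative of $-\log\det(I+\bW+tD)$. Integrating gives
\begin{equation}\label{eq:interpolate}
\log\frac{Z_{W'}(\emptyset)}{Z_W(\emptyset)}=-\frac12\log\frac{\det(I+\bW+D)}{\det(I+\bW)}+O(n\beta\eps).
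\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:deranged}]
Let $W=A_G/d$ and $D=A_M-W$. Since $\sum_{uv}W(u,v)g(uv)=n$, equation \eqref{eq:trace} gives
\begin{equation}\label{eq:mean}
\E X=\frac1d\sum_{uv\in M}g(uv)=\frac nd+\frac{\tr(DK)}{2d}+O\left(\frac{n\eps}d\right).
\end{equation}
The entries of $DK$ are $O(1/d)$ and $\eps=O(1/d)$, so $\E X=n/d+O(n/d^2)$.

Both $W$ and $W'=A_{G-M}/(d-1)=W-D/(d-1)$ are $(d-1,\gamma/2)$-weightings. Put $Y=D(I+\bW)^{-1}=D-DK$, and note that $\|Y\|=O(1)$. By \eqref{eq:interpolate} with $\beta=2/(d-1)$,
\begin{align*}
\log\frac{\PM(G-M)}{\PM(G)}&=n\log\left(1-\frac1d\right)-\frac12\log\det\left(I-\frac Y{d-1}\right)+O\left(\frac{n\eps}d\right)\\
&=-\frac nd-\frac n{2d^2}+\frac{\tr Y}{2(d-1)}+\frac{\tr Y^2}{4(d-1)^2}+O\left(\frac{n\eps}d\right).
\end{align*}
Here $\tr Y=-\tr(DK)=O(n/d)$. The matrix $A_M-Y=W+DK$ has entries $O(1/d)$. Its squared Frobenius norm is $O(n/d)$, because this holds for $W$ and $\bW$. Hence $\tr Y^2=\tr A_M^2+O(n/d)=2n+O(n/d)$. Substituting these values and using \eqref{eq:mean} shows that the display equals $-\E X+O(n\eps/d)$.

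This gives \eqref{eq:ratio} when $d\gg n^{1/2}$. By Theorem~\ref{thm:main} and \eqref{eq:twopo}, the distance in \eqref{eq:poisson} is $O(\log n/d+\sqrt{n/d^3})$, which tends to $0$ when $d\gg n^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $W=A_G/d$, so that $\PM(G)=d^nZ_W(\emptyset)$ and $\det(I+\bW)=\prod_\mu(1+\mu)$. By \eqref{eq:interpolate}, the quantity $Z_W(\emptyset)\det(I+\bW)^{1/2}$ changes by a factor $e^{O(n\eps)}$ when $G$ is replaced by $K_{n,n}$ in the bipartite setting, or by $K_{2n}$ in the general setting. For these two graphs it equals, respectively,
\[\frac{n!}{n^n}\qquad\text{and}\qquad\frac{(2n-1)!!}{(2n-1)^n}\left(1-\frac1{2n-1}\right)^{(2n-1)/2}.\]
By Stirling's formula each is $c_Ge^{-n}(1+O(1/n))$, and $1/n=O(n\eps)$.
\end{proof}

For irregular graphs we use the maximum-entropy weights, as in \cite{CK,Yi}.

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
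Constants in this proof depend on $\delta$. Csima and Datta~\cite{CD} showed that a symmetric nonnegative matrix has a symmetric doubly stochastic scaling if it is nonzero and each positive entry lies on a positive diagonal. By Dirac's theorem every edge of $G$ lies in a perfect matching, so this applies to $A_G$ and gives the numbers $r_v$. Put $W(u,v)=r_ur_vA_G(u,v)$. All perfect matchings of $G$ have weight $\prod_vr_v$, so the weighted random matching is uniform.

Let $r^*$ be a median of the $r_v$, and split $V$ into sets $V^-,V^+$ of size $n$ on which $r_v\le r^*$ and $r_v\ge r^*$, respectively. The row sums force $W$ to have the same total weight inside $V^-$ as inside $V^+$. Every vertex has at least $\delta n$ neighbors in $V^+$, so $\delta nr^*\sum_{v\in V^+}r_v\le(nr^*)^2$. It follows that every $u$ satisfies
\[\delta nr^*\le\sum_{v\sim u}r_v=\frac1{r_u}\le\frac{2nr^*}\delta.\]
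Thus the $r_u$ agree up to a constant factor, and the nonzero entries of $W$ are $\Theta(1/n)$. Any two vertices have at least $2\delta n$ common neighbors, so $W^2\ge c'J$ entrywise for a constant $c'>0$, which gives $\|\bW\|^2\le1-c'$. Hence $W$ is a $(d,\gamma)$-weighting with $d=\Theta(n)$ and $\gamma=\gamma(\delta)>0$. Proposition~\ref{prop:weighted}(ii) gives $\E|R\cap N|=\sum_{uv\in N}r_ur_v+O(\Delta/n)$, and the theorem follows from Proposition~\ref{prop:weighted}(i) and \eqref{eq:twopo}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:second}}\label{sec:second}

Assume $d\ge\log^4n$. Fix disjoint admissible pairs $uv$ and $u'v'$, and let $U=\{u',v'\}$. We compare the routes between $u$ and $v$ for $S=\emptyset$ and for $S=U$, recording $S$ as a subscript. For $s=O(\ell)$ we have $\eta(s)=O(\ell^2/d)$. So Lemma~\ref{lem:first} shows that, for balanced $S'$ with $|S'|\le4$ and any matching $F$ disjoint from $S'$ with $|F|\le\ell$,
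\begin{equation}\label{eq:contain}
\Pr(F\sub R_{S'})=(1+O(\ell^3/d))\,w(F).
\end{equation}
Let $\cC$ be the event that the route has a collision, let $\cH_i$ be the event that $e_i$ meets $U$, and let $\cH=\bigcup_i\cH_i$. When $S=U$, the events $\cH_0,\cH_h$ are impossible and $\cH_i$ says that $y_i\in U$. We first show that two of these events rarely occur together.

\begin{lemma}\label{lem:double}
We have $\br{\cC\cap\cH}_\emptyset^\pm=O(\ell^3/d^2)$, and $\br{\cH_i\cap\cH_j}_U^\pm=O(1/d^2)$ for $i\ne j$.
\end{lemma}
\begin{proof}
Consider an event involving the links with at most three fixed indices. There are $0\le p<p'\le h$ with $p'-p\ge h/4\ge\ell/6$ such that none of these indices lies strictly between $p$ and $p'$. Summing over the part of the route between $e_p$ and $e_{p'}$ gives a factor of at most $2/m$. So the weight of the event is at most twice its probability in the following experiment. At the first stage we sample the matching, which determines $e_0$ and $e_h$. We then generate $e_1,\dots,e_p$ and $e_{h-1},\dots,e_{p'}$, one link per stage, by free walks from the two ends.

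By \eqref{eq:spread}, the probability that $e_0$ and $e_h$ form a collision, or that one of them meets $U$, is $O(1/d)$. At each later stage, given the past, the new link meets $U$ with probability at most $4/d$, and it equals a specified earlier link with probability at most $2/d$. This proves the second bound.

For the first bound, fix a collision $e_i=e_j$ and an index $k$ such that $e_k$ meets $U$. We may assume that $e_j$ is generated no earlier than $e_i$. We may also assume $k\ne j$, by replacing $k$ with $i$ if necessary. The two conditions are then decided at different stages, because if $e_0$ and $e_h$ collide they equal $uv$ and miss $U$. So they hold together with probability $O(1/d^2)$, and we sum over $i,j,k$.
\end{proof}

\begin{lemma}\label{lem:single}
We have $\br\cH_U^+-\br\cH_U^-=1/n+K(u,U)+K(v,U)+O(\eps)$.
\end{lemma}
\begin{proof}
We claim that for $1\le i\le\ell/2$,
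\[\br{\cH_i}_U^+=W^{2i-1}(u,U)+O(\ell^3/d^2),\qquad\br{\cH_i}_U^-=W^{2i}(u,U)+O(\ell^3/d^2).\]
By \eqref{eq:free} it suffices to estimate the probability that $y_i\in U$ in the free walk. Counting both steps and links, this walk makes $2i-1$ moves from $u$ to $y_i$ in the forward case and $2i$ moves in the reverse case. We compare it with the Markov chain started at $u$ with transition matrix $W$.

Call the sequence of vertices before the last move \textit{clean} if its terms are distinct and avoid $U\cup\{v\}$. By \eqref{eq:contain}, the probabilities of a given clean sequence under the two processes agree up to a factor $1+O(\ell^3/d)$. As long as either process is clean, its next vertex takes any given value with probability at most $2/d$, by \eqref{eq:spread}. So each process fails to be clean with probability $O(\ell^2/d)$. In both processes the last move is made according to $W$, and it lands in $U$ with probability at most $2/d$. The claim follows.

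Reading routes backwards gives the same estimates for $\ell/2<i<h$, with $v$ and $h-i$ in place of $u$ and $i$. By Lemma~\ref{lem:double} and the Bonferroni inequalities, we obtain
\begin{align*}
\br\cH_U^+&=\sum_{i=1}^{\ell/2}W^{2i-1}(u,U)+\sum_{i=1}^{\ell/2-1}W^{2i-1}(v,U)+O(\eps),\\
\br\cH_U^-&=\sum_{i=1}^{\ell/2}W^{2i}(u,U)+\sum_{i=1}^{\ell/2-2}W^{2i}(v,U)+O(\eps).
\end{align*}
Since $U$ is an admissible pair, in both settings we have $W^j(x,U)=1/n+\bW^j(x,U)$ for all $x$ and $j\ge1$. The first line has one more summand than the second, which accounts for the term $1/n$. The powers of $\bW$ give the series for $K(u,U)+K(v,U)$, apart from a tail of size $O(n^{-9})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
For each kind of route,
\[\br\bad_\emptyset=\br{\cC\setminus\cH}_\emptyset+\br{\cC\cap\cH}_\emptyset,\qquad\br\bad_U=\br{\cC\setminus\cH}_U+\br\cH_U.\]
The two terms involving $\cC\setminus\cH$ are sums over the same sequences $\omega$. By \eqref{eq:contain} they agree up to a factor $1+O(\ell^3/d)$. Both are $O(\ell^2/d)$ by \eqref{eq:brackets}, so they differ by $O(\eps)$. Equation \eqref{eq:brackets} and Lemma~\ref{lem:routes} also give
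\[g_S(uv)=1+\br\bad_S^+-\br\bad_S^-+O(\eps)\qquad\text{for }S\in\{\emptyset,U\}.\]
Subtracting and applying Lemmas~\ref{lem:double} and~\ref{lem:single}, we conclude that
\[g_U(uv)=g(uv)+1/n+K(u,U)+K(v,U)+O(\eps).\]
Put $\phi(xy)=g(xy)-1-K(x,y)$. Since $g(u'v')$ and $g_U(uv)$ are both $1+O(\ell^2/d)$,
\[\frac{Z(U+uv)}{Z(\emptyset)}=g(u'v')g_U(uv)=1+\frac1n+\phi(uv)+\phi(u'v')+\sum_{\{x,y\}}K(x,y)+O(\eps),\]
where the sum runs over the six pairs in $U+uv$. Neither this sum nor the left side depends on how the four vertices are paired. Hence, whenever $uv'$ and $u'v$ are also admissible,
\begin{equation}\label{eq:four}
\phi(uv)+\phi(u'v')=\phi(uv')+\phi(u'v)+O(\eps).
\end{equation}

It remains to deduce that $\phi(uv)=a_u+a_v+O(\eps)$ for some $a$. In the bipartite setting, fix an admissible pair $u'v'$. Take $a_u=\phi(uv')$ for $u$ in the class of $u'$, and $a_v=\phi(u'v)-\phi(u'v')$ for $v$ in the class of $v'$. The required estimate is exact if $u=u'$ or $v=v'$, and otherwise it is \eqref{eq:four}.

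In the general setting, take $a_u=\frac12(\phi(ux)+\phi(uy)-\phi(xy))$ for any distinct $x,y\ne u$. By \eqref{eq:four}, changing one of $x,y$ changes this by $O(\eps)$, so all choices agree up to $O(\eps)$. Given $u,v$ and a third vertex $y$, the choice $\{v,y\}$ for $u$ and the choice $\{u,y\}$ for $v$ give two values whose sum is exactly $\phi(uv)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

By Friedman's theorem~\cite{Fri}, there is $\gamma_0>0$ such that non-bipartite cubic $\gamma_0$-expanders exist on every sufficiently large even number of vertices. To \textit{blow up} a graph is to replace its vertices by independent sets and its edges by complete bipartite graphs. We begin with the two polynomial thresholds.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b) and (c)]
Let $H$ be such a cubic graph on $s$ vertices, and let $1=\theta_1,\theta_2,\dots,\theta_s$ be the eigenvalues of $A_H/3$. Blow up $H$ using sets of even size $k$, and form $G$ by adding a perfect matching $M$ whose edges lie inside these sets. Then $2n=sk$ and $d=3k+1$.

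Let $W=A_G/d$. On vectors that are constant on each set, $A_M$ is the identity and $W$ has eigenvalues $(3k\theta_i+1)/d=\theta_i+O(1/d)$. On the orthogonal complement, which has dimension $2n-s$, we have $W=A_M/d$. So $G$ is a $\gamma_0/2$-expander for large $k$, and
\[\tr((A_M-W)K)=\sum_{i=1}^s\frac{(1-\theta_i)\theta_i}{1+\theta_i}+\frac s3+O\left(\frac sd\right)=-\sum_{i=1}^s\frac{\theta_i^2(1-\theta_i)}{1+\theta_i}+O\left(\frac sd\right),\]
where we used $\sum\theta_i=0$ and $\sum\theta_i^2=s/3$. The last sum is at least $\frac{\gamma_0}2(s/3-1)$. By \eqref{eq:mean}, if $s\to\infty$ and $d\gg\log^5n$, then $X=|R\cap M|$ satisfies $n/d-\E X=\Theta(n/d^2)$.

Choose $k,s\to\infty$ with $d\sim2An^{1/3}$. Then $n/d-\E X=\Theta_A(\sqrt{n/d})$, so by the central limit theorem the distance between $\Po(\E X)$ and $\Po(n/d)$ is bounded away from $0$. With Theorem~\ref{thm:main} this gives (b). If instead $d\sim2An^{1/2}$, then $n/d-\E X=\Theta_A(1)$, and Theorem~\ref{thm:deranged} gives (c).
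\end{proof}

For (a) we chain together $\Theta(\log n)$ bipartite graphs, each of which biases the ratio $g$ by a factor $1+\Omega(1/d)$. The bias comes from $4$-cycles. Let $\Psi_b(B)$ denote the number of matchings with $b$ edges in a graph $B$. From now on, when we blow up a bipartite graph, the sets on each side have a common size.

\begin{lemma}\label{lem:gadget}
Let $\xi>0$ be a sufficiently small constant and let $k$ be large in terms of $\xi$. Let $B_1,B_2$ be bipartite graphs on the same two sides, with $t\ge k^2$ vertices in total. Suppose that in both graphs all degrees are $k$ on the first side and $k'\in[k/4,k]$ on the second. If $B_1$ is a blow-up of a perfect matching, $B_2$ is a blow-up of a cycle of length at least $6$, and $b=\xi t$ is an integer, then
\[\frac{\Psi_{b+1}(B_1)}{\Psi_b(B_1)}\ge\left(1+\Omega\left(\frac{\xi^3}k\right)\right)\frac{\Psi_{b+1}(B_2)}{\Psi_b(B_2)}.\]
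\end{lemma}
\begin{proof}
All implied constants here are absolute. Let $B\in\{B_1,B_2\}$. The Heilmann--Lieb theorem~\cite{HL} gives $\sum_i\Psi_i(B)z^i=\prod_j(1+\zeta_jz)$ with $0<\zeta_j\le4k$. Put $p_i(B)=\sum_j\zeta_j^i$, so that $p_1(B)=e(B)=\Theta(tk)$. If a matching $F$ is chosen with probability proportional to $z^{|F|}$, then $|F|$ is distributed as a sum of independent Bernoulli variables, with mean
\[E_B(z)=\sum_j\frac{\zeta_jz}{1+\zeta_jz}.\]
We have $0<E_B'(z)\le tk$ for $z\ge0$. For $kz\le1/8$ we also have $E_B(z)=\sum_{i\ge1}(-1)^{i-1}p_i(B)z^i=\Theta(tkz)$.

The \textit{path tree} at a vertex $x$ has as its nodes the paths in $B$ starting at $x$, and the children of a path are its extensions by one edge. Godsil~\cite{God} proved that $2p_i(B)$ is the number of closed walks of length $2i$ from the root of this tree, summed over $x$. A path with $j$ edges ending at $y$ has between $\deg(y)-j$ and $\deg(y)$ children. A closed walk is specified by one of at most $4^i$ patterns of outward and inward moves, together with $i$ choices of a child. Therefore
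\[|p_i(B_1)-p_i(B_2)|\le4^ii^2tk^{i-1}.\]
As $B$ is bipartite, a path with one or two edges has exactly $\deg(y)-1$ children. A path with three edges has $\deg(y)-2$ children if its ends are adjacent, and $\deg(y)-1$ otherwise. In $B_1$ the ends are always adjacent. Thus $p_i(B_1)=p_i(B_2)$ for $i\le3$, and $2(p_4(B_2)-p_4(B_1))$ counts the directed three-edge paths in $B_2$ with non-adjacent ends. Paths which follow the cycle in one direction show that there are $\Omega(tk^3)$ of these. So when $kz$ is at most a small absolute constant,
\begin{equation}\label{eq:gap}
E_{B_1}(z)-E_{B_2}(z)=(p_4(B_2)-p_4(B_1))z^4+O(tk^4z^5)=\Omega(tk^3z^4).
\end{equation}

Each $B_\tau$ has a matching of size at least $e(B_\tau)/k\ge t/8$, so we may define $z_\tau=\Psi_b(B_\tau)/\Psi_{b+1}(B_\tau)$. At $z=z_\tau$ the sizes $b$ and $b+1$ are equally likely, so $b$ is a mode by log-concavity. By Darroch's theorem~\cite{Dar}, each mode of a sum of independent Bernoulli variables is within $1$ of the mean. Hence $|E_{B_\tau}(z_\tau)-b|\le1$, and since $E_{B_\tau}$ is increasing and $\xi$ is small, $kz_\tau=\Theta(\xi)$. Now \eqref{eq:gap} gives
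\[E_{B_1}(z_2)-E_{B_1}(z_1)\ge\Omega(t\xi^4/k)-2=\Omega(t\xi^4/k).\]
The bound on $E_{B_1}'$ implies $z_2-z_1=\Omega(\xi^4/k^2)$, and so $z_2/z_1\ge1+\Omega(\xi^3/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Fix an integer $\Lambda\ge2$ so large that Lemma~\ref{lem:gadget} applies with $\xi=1/(2+5\Lambda/2)$. Let $d\to\infty$ through multiples of a suitable integer depending on $\Lambda$. Let $q\sim\alpha d$ be odd, where $\alpha>0$ is a small constant to be chosen. Put $b_0=b_{q+1}=0$, and for $1\le j\le q$ put
\[b_j=\begin{cases}\Lambda2^jd^2&\text{if $j$ is odd},\\ 2^jd^2&\text{if $j$ is even}.\end{cases}\]
Take disjoint \textit{levels} $L_0,\dots,L_q$ with $|L_j|=b_j+b_{j+1}$. Between $L_{j-1}$ and $L_j$ we place a biregular graph with $db_j$ edges, called the $j$th \textit{piece}. The union $G$ of the pieces is bipartite and $d$-regular, with $2n=\Theta(2^qd^2)$ vertices.

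The $j$th piece will be a blow-up of an $r$-regular bipartite graph with $s_j=r|L_{j-1}||L_j|/(db_j)$ vertices on each side, for some $r\le3$. The sets in the blow-up have sizes $db_j/(r|L_j|)$ and $db_j/(r|L_{j-1}|)$. The ratios $b_j/|L_j|$ and $b_j/|L_{j-1}|$ take finitely many rational values, so our choice of $d$ ensures that these sizes are integers and that $s_j$ is a large even integer. For odd $j$ we blow up the bipartite double cover of a non-bipartite cubic $\gamma_0$-expander. For even $j$ we blow up a perfect matching in \textit{model 1} and a cycle in \textit{model 2}. In both models, every piece is placed using independent uniformly random bijections from its sides to the two levels.

\begin{claim}
Every outcome of either model is a $\gamma_1$-expander, where $\gamma_1>0$ is an absolute constant.
\end{claim}
\begin{proof}
By biregularity, $A_G$ preserves the space of vectors that are constant on each level, and hence also its orthogonal complement. Let $f$ lie in the complement. A piece $B$ contributes at most $\sum_x\deg_B(x)f(x)^2$ to $|f^{\mathsf T}A_Gf|$, and an odd piece contributes at most $1-\gamma_0$ times this. Every vertex has at least half of its edges in an odd piece, so $|f^{\mathsf T}A_Gf|\le(1-\gamma_0/2)d\sum_xf(x)^2$.

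On vectors that are constant on levels, $A_G/d$ acts as the random walk on the path $0,1,\dots,q$ with edge weights $b_1,\dots,b_q$. In any cut of this path, consider the side not containing $q$, and let $j-1$ be its largest element. This side has volume at most $2\sum_{i\le j}b_i\le4\Lambda b_j$, while the cut has weight at least $b_j$. By Cheeger's inequality the second eigenvalue is at most $1-1/(32\Lambda^2)$. The spectrum of this walk is symmetric, so the claim follows.
\end{proof}

Since $\log n\sim\alpha d\log2$, we can choose $\alpha$ so that $d\ge A\log n$ and Lemma~\ref{lem:first} applies with $\gamma=\gamma_1/2$ and $|S|\le2$. Fix $u\in L_0$ and $v\in L_q$, which lie in different classes. Working up from $L_0$, we see that every perfect matching of $G$ has exactly $b_j$ edges in the $j$th piece, and that every perfect matching of $G-u-v$ has exactly $b_j+(-1)^j$. A fixed matching of a piece covers independent uniformly random subsets of the two levels. Writing $B_\tau^j$ for the $j$th piece in model $\tau$, we therefore have
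\[\E_\tau\PM(G)=c_1\prod_j\Psi_{b_j}(B_\tau^j),\qquad\E_\tau\PM(G-u-v)=c_2\prod_j\Psi_{b_j+(-1)^j}(B_\tau^j),\]
where $c_1,c_2>0$ depend only on the numbers $b_j$.

Let $\bar g_\tau=d\,\E_\tau\PM(G-u-v)/\E_\tau\PM(G)$. The odd pieces cancel in $\bar g_1/\bar g_2$. The even pieces satisfy Lemma~\ref{lem:gadget} with $k=d/(1+\Lambda/2)$ and $k'=d/(1+2\Lambda)$, so
\[\bar g_1/\bar g_2\ge(1+\Omega(1/d))^{(q-1)/2}\ge1+\Omega(\alpha).\]
Each $\bar g_\tau$ is a weighted average of $g(uv)=d\,\PM(G-u-v)/\PM(G)$ over the outcomes of model $\tau$. Hence some outcome $G$ has $|g(uv)-1|=\Omega(\alpha)$.

It remains to make $uv$ an edge. Choose edges $ux$ and $vy$ of $G$, and let $G'$ be obtained by replacing them with $uv$ and $xy$. This is a bipartite $d$-regular $\gamma_1/2$-expander, since $\|A_G-A_{G'}\|\le2$. By Lemma~\ref{lem:first}, any given edge lies in an $O(1/d)$ proportion of the perfect matchings of each of $G$, $G'$, and $G'-u-v$. So the replacement changes both $\PM(G)$ and $\PM(G-u-v)$ by a factor $1+O(1/d)$. In $G'$ we thus have $d\Pr(uv\in R)=g(uv)+O(1/d)$, which is bounded away from $1$.
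\end{proof}

\section{Further Directions}

Theorem~\ref{thm:sharp} settles the range of validity of \eqref{eq:ratio} and \eqref{eq:poisson} for graphs with a constant spectral gap, but we have not shown that the logarithms in Theorem~\ref{thm:main} are necessary. The hypothesis $d\ge C\log^3n$ comes from the recursion in Lemma~\ref{lem:lipschitz}. The factor $\log n$ in the error comes from charging for every edge of $N$ on a switching path, although the edges added and the edges removed should largely cancel. Is it true that $\TV(X,\Po(\E X))=O(\Delta/d)$ whenever $d\ge C\log n$?

One can also ask what happens below the logarithmic threshold. Our construction for Theorem~\ref{thm:sharp}(a) exhibits only a single atypical edge. We do not know whether $|R\cap M|$ is close to $\Po(\E|R\cap M|)$ for every perfect matching $M$ of a $\gamma$-expander when $d$ tends to infinity arbitrarily slowly.

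\end{document}
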